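\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Problem}[Lemma]{Inverse problem}

\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}

\title[Failure of elastic boundary rigidity]{Failure of boundary rigidity for elastic Finsler metrics and the anisotropic Herglotz--Wiechert problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{86A22, 53C60, 74J25}
\keywords{inverse problems, Finsler geometry, boundary rigidity, travel time tomography, elastic waves}

\begin{document}

\begin{abstract}
We prove that the Finsler metrics of anisotropic elasticity are not boundary rigid, even among themselves. Arbitrarily close to a homogeneous isotropic ball in $\R^3$ there are smooth elastic media in which the $qP$ metric is not Riemannian, and yet all three polarizations have exactly the boundary travel times of the homogeneous ball.

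More generally, we show that the spherically symmetric media with given travel time curves are locally parametrized by two free functions of the radius. When the medium is unknown only in a thin shell, the answer depends on the branch points of the complexified slowness curve, which we assume to be real. If they move with nonzero speed as the depth increases, an arbitrarily short arc of the $qP$ travel time curve determines all four elastic parameters that affect $qP$ waves. If one of them has a strict local extremum, the shell can be deformed without changing any travel time.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the boundary rigidity problem for Finsler metrics that come from linear elasticity. We answer it in the negative. Our examples are smooth, simple and as close to a homogeneous isotropic medium as we please. They remain counterexamples when the travel times of both shear waves are added to the data.

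The fastest waves in an anisotropic elastic body, the $qP$ waves, travel along geodesics of a Finsler metric. A general Finsler metric is not determined by its boundary distances, because it depends on $2n-1$ variables and the data on only $2n-2$. Elastic metrics are much more special. Each unit cosphere lies on an algebraic surface, and the whole metric is described by finitely many functions of position. In this respect they resemble Riemannian metrics, and it is natural to expect them to be equally rigid.

In geophysical terms the question is the following. Suppose that we know how long each kind of body wave takes to travel between any two points on the surface of a planet. Do we know the wave speeds inside, up to a change of coordinates? For an isotropic and spherically symmetric planet the classical answer of Herglotz and Wiechert is yes. Standard reference models of the Earth are spherically symmetric but anisotropic \cite{PREM}. We find what the travel times determine in this class. In particular, they do not reveal whether the planet is anisotropic at all.

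\subsection{Main results}

We let $M\subset\R^3$ be the closed unit ball. An elastic medium is a smooth density-normalized stiffness tensor $a_{ijk\ell}=a_{jik\ell}=a_{k\ell ij}$ on $M$ which is positive definite on symmetric matrices. If the largest eigenvalue $\lambda^1(x,\xi)$ of the Christoffel matrix $\sum_{j,k}a_{ijk\ell}(x)\xi_j\xi_k$ is simple for $\xi\neq0$, then $\sqrt{\lambda^1}$ is the dual of a Finsler function $F_1$ \cite[Section 2]{dHILS}. We call $F_1$ the $qP$ metric and write $d_{F_1}$ for its distance function.

\begin{Problem}
\label{Pb:rigidity}
Suppose that the $qP$ metrics of two elastic media are simple and have the same distance function on $\p M\times\p M$. Are they isometric?
\end{Problem}

We write $r=|x|$ and $n=x/r$. A spherically symmetric medium is given by five functions $A,C,L,N,G$ of $r$ through
\begin{equation}
\label{eq:tensor}
\begin{split}
a_{ijk\ell}={}&(A-2N)\delta_{ij}\delta_{k\ell}+N(\delta_{ik}\delta_{j\ell}+\delta_{i\ell}\delta_{jk})\\
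&+(G-L-A+2N)(\delta_{ij}n_kn_\ell+n_in_j\delta_{k\ell})\\
&+(L-N)(\delta_{ik}n_jn_\ell+\delta_{i\ell}n_jn_k+\delta_{jk}n_in_\ell+\delta_{j\ell}n_in_k)\\
&+(A+C-2G-2L)n_in_jn_kn_\ell .
\end{split}
\end{equation}
Here $A,C,L,N$ and $G-L$ are Love's parameters. If $q=\xi\cdot n$ and $k=|\xi-qn|$, the eigenvalues of the Christoffel matrix are $\lambda^3=Nk^2+Lq^2$ and the eigenvalues $\lambda^1\geq\lambda^2$ of
\begin{equation}
\label{eq:block}
\begin{pmatrix}Ak^2+Lq^2&Gkq\\ Gkq&Lk^2+Cq^2\end{pmatrix}.
\end{equation}
The indices $1,2,3$ correspond to the polarizations $qP$, $qSV$ and $SH$. We set
\[
(V_1,V_2,V_3)=(A,L,N),\qquad u_j=\frac{r^2}{V_j},\qquad E=(A-L)(C-L)-G^2 .
\]
The quantity $E$ is called the anellipticity.

\begin{Definition}
A tuple $m=(A,C,L,N,G)$ is \emph{admissible} if the tensor \eqref{eq:tensor} is positive definite, $\min(A,C)>\max(L,N)$, $G>0$, and the Hessian of $\lambda^2$ in $\xi\neq0$ is positive definite. A \emph{radial medium} is given by a smooth curve $m(r)$, $0\leq r\leq1$, of admissible tuples such that
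\begin{enumerate}
\item[(R1)] $u_j'>0$ on $(0,1]$ for $j=1,2,3$;
\item[(R2)] near $r=0$ we have $C=A$ and $E=0$, the functions $A,L,N$ are smooth functions of $r^2$, and $N(0)=L(0)$.
\end{enumerate}
\end{Definition}

The admissible tuples form an open set which contains every isotropic medium. Condition (R1) is the Herglotz condition, and (R2) makes the tensor and its eigenvalues smooth at the origin. In a radial medium $\lambda^1$ is the simple largest eigenvalue, and each $\sqrt{\lambda^j}$ is the dual of a smooth Finsler function $F_j$ on $M$.

A unit speed geodesic of $F_j$ that enters $M$ with angular momentum $p$, where $0<p^2<u_j(1)$, leaves after a time $T_j(p)$, having swept an angle $\Theta_j(p)$ around the origin. We call the map $p\mapsto(T_j(p),\Theta_j(p))$ the \emph{travel time curve} of $F_j$. It determines $d_{F_j}$ on $\p M\times\p M$; see the appendix.

Our first main result is that anisotropy can be invisible to all travel times.

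\begin{Theorem}
\label{Th:invisible}
Let $a^0$ be a homogeneous isotropic medium with pressure speed $c_P$ and shear speed $c_S$, and let $\chi\in C_0^\infty((0,1))$. For every small $s\in\R$ there is a radial medium $a^s$ with anellipticity $s\chi$ such that the following hold.
\begin{enumerate}
\item We have $a^s=a^0$ near $\p M$, and $a^s\to a^0$ in $C^\infty(M)$ as $s\to0$.
\item The three travel time curves of $a^s$ are those of $a^0$. In particular, for all $x,y\in\p M$,
\[
d_{F_1}(x,y)=\frac{|x-y|}{c_P},\qquad d_{F_2}(x,y)=d_{F_3}(x,y)=\frac{|x-y|}{c_S}.
\]
\item The metrics $F_1$ and $F_2$ are not Riemannian at any point where $s\chi\neq0$.
\end{enumerate}
\end{Theorem}

For small $s$ these metrics are close to Euclidean ones, and therefore simple. Hence the answer to Inverse problem~\ref{Pb:rigidity} is negative.

\begin{Remark}
After a dilation and a translation, $a^s$ can be inserted into any medium which is homogeneous and isotropic in some ball. Every ray leaves the inclusion at the same point, in the same direction and at the same time as before. Thus the surrounding medium need not have any symmetry.
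\end{Remark}

Our second main result describes all the radial media near a given one that share its data. The ratio $C/A$ and the anellipticity are free, and the travel times determine the rest.

\begin{Theorem}
\label{Th:free}
\begin{enumerate}
\item Two radial media with the same three travel time curves, the same ratio $C/A$ and the same anellipticity are equal.
\item Let $a^0$ be a radial medium and $0<r_1<r_2<1$. Let $\varepsilon,E\in C^\infty([0,1])$ agree with $C^0/A^0$ and $E^0$ outside $[r_1,r_2]$ and be sufficiently close to them in $C^1$. Then there is a radial medium $a$ with $C/A=\varepsilon$ and anellipticity $E$ which has the same three travel time curves as $a^0$. It equals $a^0$ for $r\geq r_2$. If $(\varepsilon,E)\to(C^0/A^0,E^0)$ in $C^\infty$, then $a\to a^0$ in $C^\infty(M)$.
\end{enumerate}
\end{Theorem}

In Theorem~\ref{Th:free} a change in a shell is compensated by changes that may reach all the way to the center. We next ask what happens when this is forbidden.

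\begin{Notation}
\label{No:shell}
We measure depth by the vertical $qP$ travel time $z=\int_r^1C^{-1/2}\,d\rho$ and denote the depth of the center by $z_*$. We set
\[
\beta=\frac{E+L(A+C)}{Lr^2},\qquad\gamma=\frac CL,\qquad w=(u_1,u_2,\beta,\gamma),
\]
and regard $w$ as a function of $z$. For a compact interval $J\subset(0,z_*)$ we say that two radial media \emph{agree outside the shell} $J$ if they have the same $z_*$, and the same $w(z)$ and $u_3(z)$ for $z\notin J$. We say that $w$ is \emph{real-branched} if
\begin{equation}
\label{eq:disc}
\Delta(X)=(\beta X-1-\gamma)^2-4\gamma(1-X/u_1)(1-X/u_2)
\end{equation}
has degree two and has real zeros $b_1<b_2$. In that case we call $b_1$ and $b_2$ the \emph{branch points} and write $\mu=(u_1,u_2,b_1,b_2)$.
\end{Notation}

The functions $A,C,L,G$ are recovered from $w(z)$, because
\begin{equation}
\label{eq:radius}
r(z)=\exp\Big(-\int_0^z\sqrt{\gamma/u_2}\,dz'\Big).
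\end{equation}
So two media that agree outside a shell are equal above it. Below it they differ at most by a dilation $a(x)\mapsto c^2a(x/c)$, which is an isometry of all three metrics.

\begin{Theorem}
\label{Th:rigid}
Let $a$ and $\tilde a$ be radial media that agree outside a shell $J$ and are real-branched on $J$. Assume that the four intervals $\mu_i(J)\cup\tilde\mu_i(J)$ are pairwise disjoint, and that the branch points of $a$ have nonzero derivative on $J$. If the two $qP$ travel time curves agree on a nonempty open interval of parameters $p$ with $p^2<\min_Ju_1$, then
\[
(A,C,L,G)=(\tilde A,\tilde C,\tilde L,\tilde G)\quad\text{on }[0,1].
\]
\end{Theorem}

The four numbers $\mu_i$ are always distinct, so the intervals are disjoint if the shell is thin and $\tilde w$ is uniformly close to $w$. In this theorem one function of one variable determines four. The assumption on the branch points is a second Herglotz condition, imposed on rays that are not real. It cannot be dropped.

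\begin{Theorem}
\label{Th:flexible}
Let $a$ be a radial medium which is real-branched at an interior point $z_0$ of a shell $J$. Assume that one of its branch points has a strict local extremum at $z_0$. Then there are radial media $a^s$, $|s|<s_0$, with $a^0=a$, which agree with $a$ outside $J$ and have the same three travel time curves as $a$. No two of their $qP$ metrics are related by an isometry that fixes $\p M$ pointwise.
\end{Theorem}

\begin{Remark}
Both situations occur arbitrarily close to a homogeneous isotropic medium. Take $A=C$ and $L=N$ constant. Let $-E$ be a small bump function which is positive and real analytic on an open interval $I\Subset(0,1)$ and zero elsewhere. Then
\[
L^2\Delta(r^2X)=E(E+4AL)X^2-2E(A+L)X+(A-L)^2 .
\]
Thus $b_1<0<b_2$ on $I$, and both $|b_i|$ tend to infinity at the ends of $I$. By analyticity $b_1$ has a strict local maximum, while $b_1'b_2'\neq0$ outside a discrete set.
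\end{Remark}

\begin{Remark}
Our results concern travel times only. We do not claim that the Dirichlet-to-Neumann maps of the media above coincide. Theorems~\ref{Th:rigid} and~\ref{Th:flexible} do not cover nonreal branch points.
\end{Remark}

\subsubsection{Outline of the proofs of the main results}

Theorem~\ref{Th:invisible} is a consequence of Theorem~\ref{Th:free}. In Section~\ref{Se:Abel} we apply an Abel transform to the data. This turns the equality of travel times into a Volterra system without loss of derivatives, which we solve up to the center of the ball in Section~\ref{Se:free}.

For rays that pass through a shell, the contribution of the shell is analytic in $p^2$. In Section~\ref{Se:rigid} we continue it around the four moving singular points $\mu_i$ and obtain four Volterra equations from one travel time curve. This proves Theorem~\ref{Th:rigid}. In Section~\ref{Se:flexible} we prove Theorem~\ref{Th:flexible} by letting the $\mu_i$ evolve under a hyperbolic system for which all travel times are conserved quantities. The appendix recalls the description of geodesics in a radial medium.

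\subsection{Background and related work}

\subsubsection{Boundary rigidity}

Michel \cite{Michel} conjectured that simple Riemannian metrics are determined by their boundary distances. This is known, for instance, for Euclidean domains \cite{Gromov}, in dimension two \cite{PU}, and under a convex foliation condition \cite{SUV}. Simple Finsler metrics are not boundary rigid, by the constructions of Arcostanzo \cite{Arcostanzo} and Ivanov \cite{Ivanov}. These constructions change the unit spheres freely and do not keep a metric elastic. Rigidity can hold in smaller classes, such as a conformal class \cite{LZ}; see also the discussion in \cite{dHIKS}. Theorem~\ref{Th:invisible} shows that the elastic class is not small enough, even at the Euclidean metric.

\subsubsection{Elastic travel time tomography}

The nonlinear travel time problem for anisotropic media is formulated in \cite[Appendix A]{dHSUZ}. The $qP$ metric is determined up to isometry if one also has sources at all interior points \cite{dHILS}. With boundary sources only, de Hoop, Uhlmann and Vasy \cite{dHUV} and Zou \cite{Zou} recover some parameters of a transversely isotropic medium when others are known. Elliptically anisotropic planar media, whose travel time geometry is Riemannian, are treated in \cite{ISS}. The rigidity of homogeneous media among isotropic ones is proved in \cite{ISY}.

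The linearization at an isotropic medium leads to the ray transform of tensor fields of order four, which has a large kernel \cite[Chapter 7]{Sharafutdinov}. A kernel of the linearization does not by itself produce two media with exactly the same data.

The isotropic radial problem was solved by Herglotz, Wiechert and Zoeppritz \cite{Herglotz,WZ}. Gerver and Markushevich \cite{GM} described the nonuniqueness that appears when (R1) fails. In Theorem~\ref{Th:flexible} a similar phenomenon takes place at a branch point, although (R1) holds. Travel time integrals for anisotropic radial models are given by Woodhouse \cite{Woodhouse}. The linearized problem for conformal perturbations of such models is solved in \cite{IM}.

Since there are five unknown functions and three curves, a trade-off between anisotropy and heterogeneity is to be expected, and it is familiar in seismology. Theorem~\ref{Th:free} makes it exact for media that are smooth in the whole ball. Theorem~\ref{Th:rigid} shows that counting functions can also give the wrong answer.

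The evolution in Section~\ref{Se:flexible} is a Whitham flow. The facts that meromorphic functions with fixed polar parts generate such flows, and that branch points are their Riemann invariants, come from the work of Flaschka, Forest and McLaughlin \cite{FFM} and Krichever \cite{Krichever}. We prove the case that we need and then superpose the generators to obtain a flow with compact support.

\section{From travel times to Volterra equations}
\label{Se:Abel}

The discriminant of \eqref{eq:block} is
\begin{equation}
\label{eq:gap}
\begin{split}
(\lambda^1-\lambda^2)^2&=\big((A-L)k^2-(C-L)q^2\big)^2+4G^2k^2q^2\\
&=\big((A-L)k^2+(C-L)q^2\big)^2-4Ek^2q^2 .
\end{split}
\end{equation}
For admissible $m$ it is positive when $\xi\neq0$. Hence each $\lambda^j$ is a real analytic function of $(k^2,q^2,m)$. By strong convexity its partial derivatives with respect to $k^2$ and $q^2$ are positive, also on the axes. Moreover $\lambda^j=V_jk^2$ when $q=0$.

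On a ray with angular momentum $p$ we have $k^2=X/r^2$, where $X=p^2$. The equation $\lambda^j=1$ therefore has a solution $q\geq0$ precisely when $X\leq u_j$. By the Implicit Function Theorem this solution has the form
\begin{equation}
\label{eq:q}
q_j(r,X)=\frac{\sqrt{u_j-X}}{r}\,\kappa_j(X/u_j,m),
\end{equation}
where $\kappa_j(\alpha,m)$ is positive and real analytic near the set where $0\leq\alpha\leq1$ and $m$ is admissible. The functions $\kappa_1$ and $\kappa_2$ do not depend on $N$. If $C=A$ and $E=0$, then $\lambda^j=V_j|\xi|^2$ and $\kappa_j=1$ for $j=1,2$.

We extend $q_j$ by zero to $X>u_j$ and define
\begin{equation}
\label{eq:tau}
\tau_j(X)=\int_0^1q_j(r,X)\,dr .
\end{equation}
By Lemma~\ref{Le:rays} the function $\tau_j$ and the travel time curve of $F_j$ determine each other.

For a continuous function $f$ that vanishes for large $X$ we set
\[
\mathcal Df(t)=-\frac2\pi\frac{d}{dt}\int_t^\infty\frac{f(X)}{\sqrt{X-t}}\,dX,
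\]
where the derivative is taken in the sense of distributions. This operator is injective, since two applications of the integral give $\pi\int_t^\infty f\,dX$.

\begin{Lemma}
\label{Le:Abel}
Let $J$ be a compact interval, let $\mu(z)$ and $\kappa(X,z)$ be smooth, and let
\[
f(X)=\int_J(\mu(z)-X)_+^{1/2}\kappa(X,z)\,dz .
\]
Then $\mathcal Df(t)=\int_{\{\mu>t\}}K(t,z)\,dz$ for almost every $t$, where
\[
K(t,z)=-\frac2\pi\frac{\p}{\p t}\bigg[(\mu-t)\int_0^1\kappa\big(t+\theta(\mu-t),z\big)\sqrt{\frac{1-\theta}{\theta}}\,d\theta\bigg].
\]
We have $K(\mu(z),z)=\kappa(\mu(z),z)$, and $K=\kappa$ if $\kappa$ does not depend on $X$.
\end{Lemma}

\begin{proof}
We change the order of integration and substitute $X=t+\theta(\mu-t)$. The integral in the definition of $\mathcal Df$ becomes the integral of the bracket over $\{\mu>t\}$. The bracket vanishes at $t=\mu$, so its extension by zero is Lipschitz in $t$ and we may differentiate under the integral sign. The last claims follow from $\int_0^1\sqrt{(1-\theta)/\theta}\,d\theta=\pi/2$.
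\end{proof}

Applied to \eqref{eq:q} and \eqref{eq:tau}, the lemma shows that $D_j:=\mathcal D\tau_j$ satisfies
\begin{equation}
\label{eq:D}
D_j(u_j(r))=\int_r^1K_j\Big(\frac{u_j(r)}{u_j(\rho)},m(\rho)\Big)\frac{d\rho}{\rho},\qquad 0<r\leq1 .
\end{equation}
Here $K_j(\alpha,m)$ is a fixed smooth function, defined near the same set as $\kappa_j$, and $K_j(1,m)>0$. If $C=A$ and $E=0$, then $K_1=K_2=1$.

We will use the following uniqueness lemma twice.

\begin{Lemma}
\label{Le:Volterra}
Let $w,\tilde w\colon[z_1,z_2]\to\R^d$ be smooth curves with $w(z_1)=\tilde w(z_1)$. Let $\mu(z,w)\in\R^d$ be smooth with $\p_w\mu$ invertible, and write $\mu(z)=\mu(z,w(z))$ and $\tilde\mu(z)=\mu(z,\tilde w(z))$. Assume for each $i$ that $\mu_i'\tilde\mu_i'>0$, and that $K_i(t,z,w)$ is smooth and nonzero near the points $(\mu_i(z),z,w(z))$. If
\[
\int_{z_1}^{\zeta}K_i(t,\rho,w(\rho))\,d\rho=\int_{z_1}^{z}K_i(t,\rho,\tilde w(\rho))\,d\rho
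\quad\text{whenever}\quad\mu_i(\zeta)=\tilde\mu_i(z)=t,
\]
then $w=\tilde w$.
\end{Lemma}

\begin{proof}
We let $[z_1,z_0]$ be the largest initial interval on which the curves agree, and suppose that $z_0<z_2$. For $z$ slightly larger than $z_0$ there is $\zeta_i>z_0$, close to $z_0$, such that $\mu_i(\zeta_i)=\tilde\mu_i(z)=:t$. The hypothesis gives
\[
\int_z^{\zeta_i}K_i(t,\rho,w(\rho))\,d\rho=\int_{z_0}^z\big[K_i(t,\rho,\tilde w(\rho))-K_i(t,\rho,w(\rho))\big]\,d\rho .
\]
The integrand on the left is close to a nonzero constant. Hence
\[
|\mu_i(z)-\tilde\mu_i(z)|=|\mu_i(z)-\mu_i(\zeta_i)|\leq c|z-\zeta_i|\leq c'\int_{z_0}^z|w-\tilde w|\,d\rho .
\]
Near $z_0$ we also have $|w-\tilde w|\leq c''|\mu-\tilde\mu|$. By Gr\"onwall's inequality the curves agree beyond $z_0$, which is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{Th:invisible} and~\ref{Th:free}}
\label{Se:free}

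We first prove uniqueness. We then match the $SH$ travel times, which can be done explicitly, and finally solve the coupled system for $qP$ and $qSV$.

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{Th:free}(1)]
When $C/A$ and $E$ are given, $m$ is a smooth function of $r$ and $(A,L,N)$. The domains of the travel time curves determine $(A,L,N)$ at $r=1$, and the curves determine the functions $D_j$. We apply Lemma~\ref{Le:Volterra} with the independent variable $-\log r$, the unknown $(A,L,N)$ and $\mu_j=r^2/V_j$. Its hypotheses are (R1) and \eqref{eq:D}. Thus the media agree on $[r,1]$ for every $r>0$.
\end{proof}

\subsection{The $SH$ waves}

\begin{Lemma}
\label{Le:SH}
Let $a^0$ be a radial medium. Let $L\in C^\infty([0,1])$ be positive and a smooth function of $r^2$ near $0$, and assume that
\begin{equation}
\label{eq:vertical}
\int_0^1L^{-1/2}\,dr=\int_0^1(L^0)^{-1/2}\,dr .
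\end{equation}
Then there is a positive $N\in C^\infty([0,1])$, a smooth function of $r^2$ near $0$, such that $N(0)=L(0)$, $u_3'>0$ on $(0,1]$ and $\tau_3=\tau_3^0$. If $L=L^0$ on $[r_2,1]$, then $N=N^0$ there. If $L\to L^0$ in $C^l$, then $N\to N^0$ in $C^l$.
\end{Lemma}

\begin{proof}
We set $\zeta(r)=\int_0^rL^{-1/2}d\rho$ and define $\zeta^0$ similarly. Since $\lambda^3=Nk^2+Lq^2$,
\[
\tau_3(X)=\int_0^{\zeta(1)}(1-X/u_3)_+^{1/2}\,d\zeta .
\]
By \eqref{eq:vertical} the map $\varphi=(\zeta^0)^{-1}\circ\zeta$ is a diffeomorphism of $[0,1]$. It is odd near $0$, and $\varphi'(0)^2=L^0(0)/L(0)$. We define
\begin{equation}
\label{eq:N}
N(r)=\Big(\frac{r}{\varphi(r)}\Big)^2N^0(\varphi(r)).
\end{equation}
Then $u_3=u_3^0\circ\varphi$, so $u_3'>0$ and $\tau_3=\tau_3^0$. Since $N^0(0)=L^0(0)$, we have $N(0)=L(0)$. The remaining claims are read from \eqref{eq:N}.
\end{proof}

We note that $\tau_2(X)\to\int_0^1L^{-1/2}dr$ as $X\to0$. Hence \eqref{eq:vertical} holds whenever $\tau_2=\tau_2^0$.

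\subsection{The $qP$ and $qSV$ waves}

\begin{proof}[Proof of Theorem~\ref{Th:free}(2)]
After decreasing $r_1$ we may assume that $a^0$ has the form described in (R2) on $[0,r_1]$. Our unknowns are $(V_1,V_2)=(A,L)$. We put
\[
C=\varepsilon A,\qquad G=\sqrt{(A-L)(C-L)-E},
\]
and for the moment $N=N^0$. Throughout the proof $j\in\{1,2\}$.

We set $S_j(t)=D_j^0(t)+\frac12\log t$. By \eqref{eq:D}, for $t=u_j^0(r)$ and $r\leq r_1$,
\[
S_j(t)=-\tfrac12\log V_j^0(r)+\int_{r_1}^1\big[K_j(t/u_j^0(\rho),m^0(\rho))-1\big]\frac{d\rho}\rho .
\]
Here $r^2$ is a smooth function of $t$. Thus $S_j$ is smooth on the closed interval $[0,u_j^0(1)]$, and we extend it smoothly to $\R$.

Equation \eqref{eq:D} with $D_j^0$ in place of $D_j$ now reads $\Phi_j=0$, where
\begin{equation}
\label{eq:Phi}
\Phi_j(r)=S_j\Big(\frac{r^2}{V_j(r)}\Big)+\frac12\log V_j(r)-\int_r^1\bigg[K_j\Big(\frac{r^2V_j(\rho)}{\rho^2V_j(r)},m(\rho)\Big)-1\bigg]\frac{d\rho}{\rho}.
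\end{equation}
If $(A,L,\varepsilon,E)$ is uniformly close to its background value, the first argument of $K_j$ stays in a small neighborhood of $[0,1]$, by (R1) for $a^0$. The integrand vanishes for $\rho\leq r_1$. So \eqref{eq:Phi} has no singularity at the origin.

For $l\geq1$ we let $\mathcal B^l$ be the space of functions in $C^l([0,1];\R^2)$ that vanish on $[r_2,1]$. We let $(A-A^0,L-L^0)$ range over a neighborhood of zero in $\mathcal B^l$, and we let $(\varepsilon,E)$ range over the small $C^l$ perturbations of the background supported in $[r_1,r_2]$. Then $\Phi=(\Phi_1,\Phi_2)$ is a continuously differentiable map into $\mathcal B^l$, and it vanishes at the background.

The derivative of $\Phi$ with respect to $(A,L)$ at the background has the form
\begin{equation}
\label{eq:linear}
h\mapsto\operatorname{diag}(e_1(r),e_2(r))\,h(r)+\int_r^1B(r,\rho)h(\rho)\,d\rho
\end{equation}
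with a smooth matrix $B$. To find $e_j$ we replace $V_j(r)$ in \eqref{eq:Phi} by $r^2/t$ and keep the background values at the points $\rho$. By \eqref{eq:D} the result is
\[
\int_{(u_j^0)^{-1}(t)}^rK_j\big(t/u_j^0(\rho),m^0(\rho)\big)\frac{d\rho}\rho .
\]
Differentiating at $t=u_j^0(r)$ and using $\p t/\p V_j=-t/V_j$, we obtain
\[
e_j(r)=\frac{K_j(1,m^0(r))}{V_j^0(r)}\cdot\frac{u_j^0(r)}{r\,(u_j^0)'(r)} .
\]
The second factor tends to $1/2$ at the origin, so $e_j$ is smooth and positive on $[0,1]$. Therefore \eqref{eq:linear} is a Volterra operator of the second kind, and it is invertible on every $\mathcal B^l$.

The Implicit Function Theorem with $l=1$ gives a solution $(A,L)$ of $\Phi=0$ which is $C^1$-close to $(A^0,L^0)$. We show that it is smooth. Suppose that it is $C^l$, and replace $V_j(r)$ in \eqref{eq:Phi} by an independent variable $V$. We obtain a $C^{l+1}$ function of $(r,V)$ that vanishes at $V=V_j(r)$. Its $V$-derivative there is close to $e_j(r)>0$. Hence $V_j$ is $C^{l+1}$, and by induction it is smooth. For $r\leq r_1$ the same function is a smooth function of $(r^2,V)$, so $V_j$ is a smooth function of $r^2$ near the origin.

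We have $u_j'/r=2/V_j-rV_j'/V_j^2$. This is positive on $[0,1]$ for the background, and thus also for our solution. Consequently \eqref{eq:D} applies, and $\Phi=0$ means that $D_j=D_j^0$. Hence $\tau_j=\tau_j^0$ for $j=1,2$.

Finally we take $N$ from Lemma~\ref{Le:SH}. This does not affect $\tau_1$ or $\tau_2$. Admissibility is an open condition, so we have found a radial medium with the required travel time curves.

If $(\varepsilon,E)$ converges to the background in $C^\infty$, the Implicit Function Theorem in $\mathcal B^l$ and the local uniqueness in $\mathcal B^1$ show that $m\to m^0$ in every $C^l$. Near the origin the tensor involves only $A$, $N$ and $r^{-2}(N-L)\,x\otimes x$. Even functions of $r$ that converge in $C^\infty$ also converge in $C^\infty$ as functions of $r^2$, and so $a\to a^0$ in $C^\infty(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:invisible}]
We apply Theorem~\ref{Th:free}(2) with $\varepsilon=1$ and $E=s\chi$. Together with Lemma~\ref{Le:rays} this gives the first two claims.

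The sum $\lambda^1+\lambda^2$ is a quadratic form in $\xi$. If $F_1$ or $F_2$ is Riemannian at a point, then $\lambda^1-\lambda^2$ is therefore a quadratic form there. Its symmetry and its values on the axes force it to be $(A-L)k^2+(C-L)q^2$. By \eqref{eq:gap} this implies $E=0$.
\end{proof}

\section{Proof of Theorem~\ref{Th:rigid}}
\label{Se:rigid}

\subsection{The slowness conic}

We set $Y=Cq^2$. By \eqref{eq:block} and Notation~\ref{No:shell} we have $\gamma(\lambda^1-1)(\lambda^2-1)=P(X,Y)$, where
\[
P(X,Y)=Y^2+(\beta X-1-\gamma)Y+\gamma(1-X/u_1)(1-X/u_2).
\]
The discriminant of $P$ in $Y$ is \eqref{eq:disc}. For $j=1,2$ and $0\leq X\leq u_j$ the number $Y_j(X,w)=Cq_j^2$ is a root of $P(X,\cdot)$, and
\begin{equation}
\label{eq:tauz}
\tau_j(X)=\int_{\{u_j>X\}}\sqrt{Y_j(X,w(z))}\,dz,\qquad Y_1(0,w)=1 .
\end{equation}
These roots are simple, since $\lambda^1\neq\lambda^2$ and $\p\lambda^j/\p(q^2)>0$. It follows that
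\begin{equation}
\label{eq:away}
0<u_1<u_2,\qquad\Delta>0\ \text{ on }[0,u_2].
\end{equation}

We now let $w$ be real-branched. The conic $P=0$ is then nonsingular. We mark on it the points $R_1=(u_1,0)$ and $R_2=(u_2,0)$, and the points $R_3,R_4$ above $b_1,b_2$, where $P_Y=0$. By \eqref{eq:away} these four points and $(0,1)$ are distinct. We let $\mathcal P$ be the space of complex polynomials in $(X,Y)$ of degree at most two which have no term $Y^2$ and vanish at $(0,1)$.

\begin{Lemma}
\label{Le:coordinates}
An element of $\mathcal P$ that vanishes at $R_1,\dots,R_4$ is zero. The functions $\mu_1,\dots,\mu_4$ are local coordinates in the space of parameters $w$. In these coordinates $\p P/\p\mu_i$ belongs to $\mathcal P$ and vanishes at $R_l$ for $l\neq i$.
\end{Lemma}

\begin{proof}
By B\'ezout's theorem a quadratic polynomial with five zeros on the conic is a multiple of $P$. If it has no term $Y^2$, it is zero.

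A variation $\delta w$ gives a variation $\delta P\in\mathcal P$, and $\delta P=0$ only if $\delta w=0$, because $u_1\neq u_2$. We differentiate the identity $P(R_l)=0$. Since either $Y=0$ identically or $P_Y=0$ at $R_l$, we get
\[
P_X(R_l)\,\delta\mu_l=-\delta P(R_l).
\]
If $\delta\mu=0$, the first claim gives $\delta P=0$ and thus $\delta w=0$. The last claim follows from the same formula.
\end{proof}

\subsection{Analytic continuation}

We assume the hypotheses of Theorem~\ref{Th:rigid} and write $J=[z_1,z_2]$. We choose open intervals $I_i\supset\mu_i(J)\cup\tilde\mu_i(J)$ and pairwise disjoint open discs $\mathcal U_i\supset\overline{I_i}$, centered on the real axis and not containing $0$. We let $\mathcal W$ be the connected component of $w(z_1)=\tilde w(z_1)$ in the open set of real-branched parameters with $\mu_i\in I_i$ for all $i$. It contains both $w(J)$ and $\tilde w(J)$.

For $w\in\mathcal W$, neither $\Delta$ nor a root of $P$ vanishes in $\Omega=\mathbb C\setminus\bigcup_i\overline{I_i}$. The germ of $\sqrt{Y_1(X,w)}$ at $X=0$ therefore continues along every path in $\Omega$, analytically in $w$.

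\begin{Lemma}
\label{Le:branch}
For each $i$ there is a path in $\Omega$ from $0$ to the upper half of $\mathcal U_i$ along which $\sqrt{Y_1}$ continues to
\begin{equation}
\label{eq:branch}
\eta(X,w)+c\,(X-\mu_i)^{1/2}\kappa(X,w),\qquad w\in\mathcal W .
\end{equation}
Here $c\neq0$ is a constant, $\eta$ and $\kappa$ are holomorphic in $X\in\mathcal U_i$ and real analytic in $w$, and $\kappa>0$ for real $X$.
\end{Lemma}

\begin{proof}
We will obtain \eqref{eq:branch} with $c=1$ and with $\kappa^2$ real and nonzero for real $X$. Since $(\mathcal U_i\cap\R)\times\mathcal W$ is connected, $\kappa$ then has a constant argument, which we move into $c$.

We let first $i\in\{1,2\}$. In $\mathcal U_i$ the two roots of $P$ are distinct holomorphic functions. They are real on the real axis, as $\Delta(u_i)>0$. One of them has a simple zero at $u_i$, and there are no other zeros. A loop around $I_3$ interchanges the roots, so we can choose the path to end at the root $Y$ that vanishes. If this holds for one $w\in\mathcal W$, it holds for all by connectedness. We take $\eta=0$ and $\kappa^2=Y/(X-u_i)$.

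We let then $i\in\{3,4\}$ and take any path. Over $\mathcal U_i$ the root of $P$ is a nonvanishing holomorphic function of $(X-\mu_i)^{1/2}$, and so is its square root. The two branches of the latter can be written as $\eta_\pm=\eta\pm(X-\mu_i)^{1/2}\kappa$. Since
\[
\Delta=(\eta_+^2-\eta_-^2)^2=16(X-\mu_i)\eta^2\kappa^2
\]
has only a simple zero in $\mathcal U_i$, the function $\kappa$ does not vanish. The product $(\eta_+\eta_-)^2$ of the roots is real and nonzero on $\mathcal U_i\cap\R$. At $\mu_i$ it is the square of a real double root, so it is positive on the whole interval. Hence $\eta_+\eta_-$ is real there, and so is $4(X-\mu_i)\kappa^2=\eta_+^2+\eta_-^2-2\eta_+\eta_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:rigid}]
For $0<X<\min_Ju_1$, formula \eqref{eq:tauz} gives
\[
\tau_1(X)-\tilde\tau_1(X)=\int_J\Big(\sqrt{Y_1(X,w(z))}-\sqrt{Y_1(X,\tilde w(z))}\Big)\,dz .
\]
The right-hand side is analytic on this interval and near $0$. By \eqref{eq:TTheta} it vanishes on a subinterval. Thus all its continuations in $\Omega$ vanish.

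We fix $i$ and continue along the path of Lemma~\ref{Le:branch}. We also continue along the same path followed by a loop around $I_i$, which changes the sign of the square root in \eqref{eq:branch}. We subtract the two identities and let $X$ tend to the real axis. After division by $2c$, the real and imaginary parts give
\[
\int_J\big(\pm(\mu_i-X)\big)_+^{1/2}\kappa(X,w)\,dz=\int_J\big(\pm(\tilde\mu_i-X)\big)_+^{1/2}\kappa(X,\tilde w)\,dz
\]
for $X\in I_i$ and for both signs.

By (R1) and the assumption on the branch points, $\mu_i'\neq0$ on $J$. Replacing $(X,\mu_i,\tilde\mu_i)$ by their negatives if necessary, we may assume that $\mu_i'<0$ and use the sign $+$. Lemma~\ref{Le:Abel} gives
\begin{equation}
\label{eq:four}
\int_{\{\mu_i>t\}}K(t,w(z))\,dz=\int_{\{\tilde\mu_i>t\}}K(t,\tilde w(z))\,dz
\end{equation}
for almost every $t\in I_i$. The function $K$ is smooth, and it is positive where $t=\mu_i(w)$.

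The left-hand side of \eqref{eq:four} is locally Lipschitz in $t$. Comparing the right-hand sides at nearby points $t<t'$, we see that the set $\{t<\tilde\mu_i\leq t'\}$ has measure $O(t'-t)$. So $\tilde\mu_i$ has no critical point on $J$. It has the same endpoint values as $\mu_i$, and therefore $\tilde\mu_i'<0$. In particular \eqref{eq:four} holds for all $t\in I_i$.

By Lemma~\ref{Le:coordinates}, the four equations \eqref{eq:four} are the hypotheses of Lemma~\ref{Le:Volterra}. We conclude that $w=\tilde w$ on $J$, and the theorem follows from \eqref{eq:radius}.
\end{proof}

\section{Proof of Theorem~\ref{Th:flexible}}
\label{Se:flexible}

In view of \eqref{eq:tauz}, we look for an evolution under which $\p_s\sqrt Y$ is the $z$-derivative of a function with compact support. We first find such evolutions without the support condition, and then superpose them.

We write $w_0=w(z_0)$ and let $b$ be the branch point in the statement. We assume that it has a maximum at $z_0$. For a minimum one replaces $b-\sigma$ by $\sigma-b$ below and reverses the inequalities between $b$ and $\sigma$. We let $Y_*$ be the double root of $P$ at $X=b(w_0)$, $w=w_0$. It is real and nonzero. All parameters $(\sigma,w)$ below are real and close to $(b(w_0),w_0)$. We write $\p_i$ for the derivative with respect to $\mu_i$ at fixed $X$, where $Y$ is regarded as a root of $P$.

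\subsection{Flows generated by one pole}

We let $Y_\pm$ be the roots of $P(\sigma,\cdot)$ and define, with principal square roots,
\[
\ell(Y)=\frac{Y-Y_-}{\sqrt{Y_+/Y_*}}+\frac{Y-Y_+}{\sqrt{Y_-/Y_*}} .
\]
This is symmetric in the two roots, so its coefficients are real and analytic in $(\sigma,w)$, also at $\sigma=b$. We write $\Delta(\sigma)=(b-\sigma)\Delta_1$, where $\Delta_1$ is analytic and nonzero, and set
\[
g(X,Y)=|\Delta_1|^{-1/2}\Big(\frac{\ell(Y)}{X-\sigma}+\frac{\ell(1)}{\sigma}\Big),\qquad h_i=(b-\sigma)\,(g+2Yg_Y)(R_i).
\]
The functions $h_i(\sigma,w)$ are real analytic, since the factor $b-\sigma$ cancels the only possible pole.

\begin{Lemma}
\label{Le:Whitham}
At the points of the conic where $X\neq\sigma$ and $YP_Y\neq0$ we have
\begin{equation}
\label{eq:Whitham}
(b-\sigma)\,\p_i(\sqrt Yg)-\tfrac12(\p_ib)\sqrt Yg=h_i\,\p_i\sqrt Y,\qquad i=1,\dots,4 .
\end{equation}
\end{Lemma}

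\begin{proof}
By analyticity we may assume that $\sigma<b$. With $f=(b-\sigma)^{-1/2}g$ the claim reads
\begin{equation}
\label{eq:onepole}
\p_i(\sqrt Yf)=(f+2Yf_Y)(R_i)\;\p_i\sqrt Y .
\end{equation}
We denote by a dot the derivative with respect to $\mu_i$ at fixed $(X,Y)$. Then $\p_iY=-\dot P/P_Y$, so that $-2\sqrt YP_Y\,\p_i\sqrt Y=\dot P$ and
\begin{equation}
\label{eq:H}
H:=-2\sqrt YP_Y\,\p_i(\sqrt Yf)=(f+2Yf_Y)\dot P-2YP_Y\dot f .
\end{equation}

This is a rational function on the complex conic, whose finite poles can only be at $(\sigma,Y_\pm)$. There $X$ is a local coordinate. Since $\ell(Y_\pm)^2=\Delta(\sigma)Y_*/Y_\pm$, the square of the residue of $\sqrt Yf$ is $Y_*\Delta_1/|\Delta_1|$. So neither the location of the pole nor its residue depends on $w$, and $H$ has no finite poles.

It follows that $H=H_0(X)+H_1(X)Y$ with polynomials $H_0$ and $H_1$. At infinity $Y=O(|X|)$, while $f$, $\dot f$ and $Yf_Y$ are bounded. Hence $H=O(|X|^2)$ on both sheets. The two values of $H$ differ by $H_1\sqrt\Delta$, and $\Delta$ has degree two. Thus $\deg H_1\leq1$ and then $\deg H_0\leq2$. For every $w$ the point $(0,1)$ lies on the conic and $f(0,1)=0$, so $H(0,1)=0$. We have shown that $H\in\mathcal P$.

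At each $R_l$ we have $YP_Y=0$. By \eqref{eq:H} and Lemma~\ref{Le:coordinates}, the element $H-(f+2Yf_Y)(R_i)\dot P$ of $\mathcal P$ vanishes at all four points $R_l$. It is therefore zero, and this is \eqref{eq:onepole}.
\end{proof}

We also need to know that
\begin{equation}
\label{eq:nontrivial}
g(R_1)\neq0\quad\text{for }(\sigma,w)\text{ close to }(b(w_0),w_0).
\end{equation}
At $(b(w_0),w_0)$ we have $\ell(Y)=2(Y-Y_*)$, so $g(R_1)$ is a nonzero multiple of $1-b/u_1-Y_*$. If this vanished, the distinct points $(0,1)$, $(u_1,0)$ and $(b,Y_*)$ of a nonsingular conic would be collinear. This proves \eqref{eq:nontrivial}.

\subsection{A flow with compact support}

We shrink $J=[z_1,z_2]$ around $z_0$ so that the above applies to all $w$ near $w(J)$ and all $\sigma\in b(J)$, and so that $b(z_1),b(z_2)<b(z_0)$. By \eqref{eq:away} we may also assume that these $\sigma$ stay away from $[0,u_2]$. We choose a smooth function $\psi\geq0$, not identically zero, with compact support in the interval
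\[
\max\{b(z_1),b(z_2)\}<\sigma<b(z_0).
\]
We use the distribution $t_+^{-3/2}=-2\frac d{dt}t_+^{-1/2}$, which satisfies $t\cdot t_+^{-3/2}=t_+^{-1/2}$. Pairing in the variable $\sigma$, we define
\[
U=\sqrt Y\,\big\langle(b-\sigma)_+^{-1/2},\psi g\big\rangle,\qquad v_i(w)=\big\langle(b-\sigma)_+^{-3/2},\psi h_i\big\rangle .
\]
Here $Y=Y_j(X,w)$ with $j\in\{1,2\}$ and $0\leq X\leq u_j$. The substitution $t=b-\sigma$ shows that both pairings depend smoothly on $(X,w)$. Pairing \eqref{eq:Whitham} with $\psi(\sigma)(b-\sigma)_+^{-3/2}$ gives
\begin{equation}
\label{eq:flux}
\p_iU=v_i\,\p_i\sqrt{Y_j},\qquad 0\leq X<u_j .
\end{equation}
By the choice of $\psi$, the functions $U$ and $v_i$ vanish for all $w$ near $w(z_1)$ or $w(z_2)$. On the other hand, \eqref{eq:nontrivial} gives
\begin{equation}
\label{eq:v1}
v_1(w_0)=\int(b(z_0)-\sigma)^{-1/2}\psi(\sigma)\,g(R_1)\,d\sigma\neq0 .
\end{equation}

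\begin{proof}[Proof of Theorem~\ref{Th:flexible}]
We consider the system
\begin{equation}
\label{eq:flow}
\p_s\mu_i=v_i(\mu)\,\p_z\mu_i,\qquad i=1,\dots,4,\quad z\in J,
\end{equation}
with the initial value $\mu^0(z)$ given by $a$. We multiply the right-hand side by a cutoff supported in the interior of $J$, equal to one except where $v_i(\mu)=0$ for all $\mu$ near $\mu^0(z)$. We then have a quasilinear symmetric hyperbolic system on $\R$ for $\mu-\mu^0$, with smooth coefficients of compact support in $z$ and with zero initial data. Such a system has a smooth solution for small $|s|$ \cite[Chapter 16]{Taylor}. For small $|s|$ this is a solution of \eqref{eq:flow} which is stationary near $z_1$ and $z_2$.

We let $w^s(z)$ be the corresponding parameters, extended by $w(z)$ outside $J$. Formula \eqref{eq:radius} and Notation~\ref{No:shell} define $A,C,L,E$ and $G>0$ as smooth functions of $r$, and $z$ is again the vertical $qP$ travel time. Above the shell nothing changes. Below it the medium is dilated by a factor $c$ close to one. Since $w^s$ is $C^1$-close to $w$, the functions $u_1$ and $u_2$ satisfy (R1).

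We fix $X>0$ and $j\in\{1,2\}$, and extend $\sqrt{Y_j}$ and $U$ by zero to the set where $u_j\leq X$. As functions of $(s,z)$ both have the form $(u_j-X)_+^{1/2}$ times a smooth function, and $\p_zu_j\neq0$. Hence they are continuous and have integrable first derivatives. By \eqref{eq:flux} and \eqref{eq:flow},
\[
\p_s\sqrt{Y_j}=\sum_iv_i\,(\p_i\sqrt{Y_j})\,\p_z\mu_i=\p_zU
\]
almost everywhere. We integrate over $[0,s]\times J$. Since $U$ vanishes near the ends of $J$, formula \eqref{eq:tauz} shows that $\tau_1$ and $\tau_2$ do not depend on $s$.

We take $N$ from Lemma~\ref{Le:SH}. The map $\varphi$ in its proof is the identity above the shell and $r\mapsto r/c$ below it, so $u_3(z)$ is unchanged outside $J$. For small $|s|$ we have obtained radial media $a^s$ which agree with $a$ outside $J$ and have its three travel time curves.

It remains to compare the $qP$ metrics. We have $F_1(v)\geq|dz(v)|$, with equality only for radial $v$. So a point other than the origin, with depth $z$ and direction $n$, has distance $z$ from $\p M$, and $n$ is its only nearest boundary point. An isometry that fixes $\p M$ is therefore the identity in the coordinates $(z,n)$. It preserves the length $2\pi\sqrt{u_1(z)}$ of the great circles at depth $z$. But by \eqref{eq:v1} and (R1),
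\[
\p_su_1(z_0)\big|_{s=0}=v_1(w_0)\,\p_zu_1(z_0)\neq0 .
\]
Thus different small values of $s$ give different lengths at depth $z_0$.
\end{proof}

\appendix

\section{Geodesics of radial media}

For the convenience of the reader we derive the classical travel time formulas; compare \cite{Woodhouse,IM}. We fix a radial medium and a polarization, and drop the index $j$.

\begin{Lemma}
\label{Le:rays}
Every unit speed geodesic that enters $M$ transversally lies in a plane through the origin. If its angular momentum is $p>0$, it returns to $\p M$, and
\begin{equation}
\label{eq:TTheta}
\Theta(p)=-2\frac{d}{dp}\tau(p^2),\qquad T(p)=2\tau(p^2)+p\,\Theta(p).
\end{equation}
If $p=0$, it is a diameter of length $2\tau(0)$. The function $\tau$ determines the distance between any two boundary points.
\end{Lemma}

\begin{proof}
The geodesics are the projections of the Hamiltonian flow of $\lambda/2$ on $\{\lambda=1\}$. By rotational symmetry $x\times\xi$ is conserved, and we denote its length by $p$. The velocity lies in the span of $x$ and $\xi$, so the geodesic is planar. If $p=0$, it is radial.

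We let $p>0$ and use polar coordinates $(r,\theta)$ in the plane of the geodesic. The derivative $\dot r=\frac12\p_q\lambda$ is a positive multiple of $q$. Where $q=0$ we have $\lambda=p^2/u(r)$, and (R1) gives $\dot q>0$ and $\ddot r>0$. Thus the spheres about the origin are strictly convex. By \eqref{eq:q} the geodesic descends in finite time to the radius where $u=p^2$, and it returns symmetrically.

On the ascending part $d\theta/dr=\p_p\lambda/\p_q\lambda=-\p_pq$. Euler's identity gives $dt=q\,dr+p\,d\theta$. Integrating these relations, and using that $q$ vanishes at the turning radius, we obtain \eqref{eq:TTheta}.

Since $\p M$ is strictly convex, a shortest curve between two boundary points is one of the geodesics just described. Their lengths and the angles between their endpoints are determined by $\tau$.
\end{proof}

\end{document}
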